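# Almost every scenery on the Boolean hypercube is reconstructible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gross and Grupel characterized the values of $p$ for which the $n$-cube carries a locally $p$-biased function. They used such functions to show that some two-colourings of the cube cannot be reconstructed from the colours seen by a random walk. We prove that the proportion of non-reconstructible colourings is $\exp(-2^{n-o(n)})$, with bounds in both directions. In particular, a random colouring is reconstructible with high probability, which answers a question of theirs. We also show that their characterization remains true when exponentially many vertices are exempt from the local condition.

## 1. Introduction

Let $Q_n$ be the hypercube graph on $V=\mathbb F_2^n$, and put $N=2^n$. We write $\log$ for $\log_2$. A *scenery* is a function $f:V\to\{0,1\}$. Two sceneries are *isomorphic* if they differ by an automorphism of $Q_n$.

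Let $(Z_i)_{i\ge0}$ be simple random walk on $Q_n$ with a uniform start. We write $f\sim g$ if $(f(Z_i))_i$ and $(g(Z_i))_i$ have the same law. A scenery $f$ is *reconstructible* if every $g\sim f$ is isomorphic to $f$. By the ergodic theorem, the word frequencies in one observed sequence almost surely determine this law. So a reconstructible scenery can be recovered almost surely, up to isomorphism, from a single walk started anywhere.

### Previous results

A scenery is *locally $p$-biased* if every vertex has exactly $pn$ neighbours of colour $1$. It is *locally $p$-stable* if every vertex has exactly $pn$ neighbours of its own colour. Call $p\in[0,1]$ *admissible* if $p=c/2^k$ for integers $c,k\ge 0$ with $2^k\mid n$. The two main results of Gross and Grupel [GG] are:

1. A locally $p$-biased scenery exists if and only if $p$ is admissible [GG, Theorem 1.1].
2. Non-reconstructible sceneries exist for every $n\ge4$. Their examples are locally biased or locally stable.

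Calbet [C] improved their count of locally stable functions. His bound gives $2^{(1-o(1))2^{\lfloor n/2\rfloor}}$ non-reconstructible sceneries. Both classes consist of perfect 2-colourings, for which Vorob'ev and Fon-Der-Flaass [VF] had earlier obtained hyperexponential lower bounds. Van Hintum [H] settled the existence and counting problems for locally biased functions on $\mathbb Z^n$.

Gross and Grupel asked whether a random scenery on $Q_n$ is reconstructible with high probability [GG, §5.1]. They also asked what happens to their theorems if $2^{o(n)}$ vertices are exempt from the local condition [GG, §5.3]. To my knowledge, both questions have remained open. Random colourings are known to be reconstructible on $\mathbb Z$ [M], and on $Q_n$ from a different kind of data, the multiset of coloured balls [PRS]. Nguyen [Ng] reconstructs an arbitrary connected graph from a random walk when the number of random colours is much larger than $|V|^{4/3}$.

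### New results

**Theorem A.** *Fix $\rho\in(0,1)$, and put $\sigma=\rho(1-\rho)$ and $C=1+6\log(1/\sigma)$. Let the values $f(x)$ be independent Bernoulli$(\rho)$ variables. For all sufficiently large $n$,*
$$\Pr(f\text{ is not reconstructible})\le \exp\!\big(-2^{\,n-Cn/\log n}\big).$$

**Theorem B.** *At least $(1-o(1))\,2^{2^{n-1}}$ sceneries on $Q_n$ are not reconstructible.*

Take $\rho=1/2$. For large $n$, the proportion $\pi_n$ of non-reconstructible sceneries satisfies
$$(1-o(1))\,2^{-2^{n-1}}\ \le\ \pi_n\ \le\ 2^{-2^{\,n-13n/\log n}}.$$
Thus $\log\log(1/\pi_n)=n-O(n/\log n)$.

No count of locally biased or locally stable sceneries could give Theorem B. For each $p$, either class lies in a translate of an eigenspace of $Q_n$, and an affine space of dimension $D$ contains at most $2^D$ zero-one vectors. So there are only $2^{O(2^n/\sqrt n)}$ such sceneries.

The third result strengthens [GG, Theorem 1.1] and answers the characterization part of the second question. A *$p$-defect* of $f$ is a vertex whose number of neighbours of colour $1$ is not $pn$.

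**Theorem C.** *Let $n\geq 1$ and $p\in[0,1]$.*

1. *A scenery with fewer than $2^{\lfloor n/2\rfloor}/n^2$ $p$-defects exists if and only if $p$ is admissible.*
2. *Suppose $p=m/n$ with $m$ an integer, and let $q$ be an odd prime power dividing $n$ but not $m$. Then every scenery has at least $2^n/\sum_{i<q}\binom ni$ $p$-defects.*

*Consequently, for $n$ in a set of natural density one, the threshold in part 1 can be raised to $2^{n-o(n)}$.*

I do not determine the second-order term of $\log\log(1/\pi_n)$, or the optimal exponent in Theorem C for the remaining $n$.

### Method

We attach to each scenery $f$ an exceptional set $X_f\subseteq V$, defined by an integrality condition. Theorem A follows from three statements.

- If $|X_f|<N/2$, then every $g\sim f$ agrees with $f$ outside $X_f$, after an automorphism (§2).
- For random $f$, the set $X_f$ is small (§4).
- For random $f$, no change on a small set preserves the law of the observations (§5).

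The use of integrality to constrain an orthogonal intertwiner is inspired by Wang and Xu's work on generalized spectra of graphs [WX]. Lemma 4 is a decoupling argument of the kind used by Costello, Tao and Vu [CTV].

### Notation

We write $d$ for Hamming distance, $\langle u,v\rangle=\sum_xu(x)v(x)$, $\mathbf 1$ for the all-ones vector and $\delta_x$ for the indicator of $x$. The distance from $\theta\in\mathbb R$ to the nearest integer is $\|\theta\|_{\mathbb Z}$.

Let $A_j$ be the zero-one matrix of the relation $d(x,y)=j$, and let $A=A_1$. The identity
$$AA_j=(j+1)A_{j+1}+(n-j+1)A_{j-1}$$
shows that $A_j$ is a polynomial of degree $j$ in $A$. This polynomial is odd when $j$ is odd.

For $S\subseteq[n]$, let $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$, and write $\chi_i=\chi_{\{i\}}$. Then $A\chi_S=(n-2|S|)\chi_S$. Hence the orthogonal projection $E_j$ onto $\operatorname{span}\{\chi_S:|S|=j\}$ is also a polynomial in $A$.

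For sceneries $f,g$, we write $F=\operatorname{diag}(f)$ and $G=\operatorname{diag}(g)$.

## 2. A deterministic criterion

For $e_0,\dots,e_r\in\{0,1\}$, with the convention $0^0=1$, we have
$$\mathbb E\prod_{i=0}^r f(Z_i)^{e_i}=\frac{\langle \mathbf 1,F^{e_0}AF^{e_1}A\cdots AF^{e_r}\mathbf 1\rangle}{Nn^r}.$$
Since $F^2=F$, the relation $f\sim g$ implies
$$\langle\mathbf 1,w(A,F)\mathbf 1\rangle=\langle\mathbf 1,w(A,G)\mathbf 1\rangle \tag{1}$$
for every real polynomial $w$ in two noncommuting variables.

**Lemma 1.** *If $f\sim g$, there is a linear map $U:\mathbb R^V\to\mathbb R^V$ of operator norm at most $1$ such that*
$$U\mathbf 1=\mathbf 1,\qquad UA=AU,\qquad UF=GU.$$

*Proof.* The matrices $A,F,G$ are symmetric. So by (1), the families $(w(A,F)\mathbf 1)_w$ and $(w(A,G)\mathbf 1)_w$ have the same pairwise inner products. Hence $w(A,F)\mathbf 1\mapsto w(A,G)\mathbf 1$ is a well-defined linear isometry on the subspace $W=\{w(A,F)\mathbf 1\}_w$, and it satisfies the required identities there. The subspace $W$ is invariant under $A$ and $F$, so $W^\perp$ is too. Extend the map by zero on $W^\perp$. ∎

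Let $n\geq2$, and put
$$k=\lceil n/4\rceil,\qquad J=\{0,\dots,k\}\cup\{n-k,\dots,n\},$$
$$\mathcal S=\{S\subseteq[n]:|S|\in J\},\qquad L=\operatorname{span}_{\mathbb R}\{\chi_S:S\in\mathcal S\}.$$

Let $M_f\subseteq\mathbb Z^V$ be the smallest additive group that contains $\mathbf 1$ and is invariant under $F,A_0,\dots,A_n$. Define
$$\Lambda_f=\{u\in L:\langle u,v\rangle\in\mathbb Z\text{ for all }v\in M_f\},$$
$$X_f=\{x\in V: u(x)\notin\mathbb Z\text{ for some }u\in\Lambda_f\}.$$

**Proposition 2.** *If $|X_f|<N/2$, then every $g\sim f$ is isomorphic to a scenery that agrees with $f$ outside $X_f$.*

*Proof.* Take $U$ from Lemma 1, and let $T=U^{\mathsf T}$. Both maps are contractions, and both commute with every $A_j$ and $E_j$. If $Uv=v$, then $Tv=v$, because
$$\|Tv-v\|^2\le2\|v\|^2-2\langle v,Uv\rangle=0.$$
In particular, $T\mathbf 1=\mathbf 1$.

*Step 1: integrality.* Lemma 1 gives $UM_f\subseteq M_g\subseteq\mathbb Z^V$. Let $h\in L$ be integer-valued. Then $Th\in L$, and $\langle Th,v\rangle=\langle h,Uv\rangle\in\mathbb Z$ for all $v\in M_f$. So $Th\in\Lambda_f$, and
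$$(Th)(x)\in\mathbb Z\qquad\text{for all }h\in L\cap\mathbb Z^V,\ x\notin X_f. \tag{2}$$

*Step 2: the first Fourier level.* Write $T\chi_i=\sum_j\alpha_{ij}\chi_j$. Since $T$ is a contraction, $\sum_j\alpha_{ij}^2\le1$. Applying (2) to $(\mathbf 1+\chi_i)/2$ shows that $T\chi_i$ takes odd integer values outside $X_f$.

The $N/2$ edges in direction $j$ are disjoint, so one of them avoids $X_f$. The values of $T\chi_i$ at its ends differ by $\pm2\alpha_{ij}$. Therefore $\alpha_{ij}\in\mathbb Z$. Since $T\chi_i\ne0$, we get $T\chi_i=\pm\chi_{\nu(i)}$ for some $\nu(i)$.

The map $\nu$ is injective. Otherwise $T$ would send some $\chi_i\pm\chi_{i'}$, of norm $\sqrt{2N}$, to a vector of norm $2\sqrt N$.

Hence some automorphism of $Q_n$ has a permutation matrix $\Pi$ with $\Pi\chi_i=T\chi_i$ for all $i$. Replace $g$ by $\Pi g$ and $U$ by $\Pi U$. This preserves the properties in Lemma 1 and replaces $T$ by $T\Pi^{-1}$. We may therefore assume that $T\chi_i=\chi_i$ for all $i$.

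*Step 3: all levels in $J$.* Fix $x\notin X_f$. For $S\in\mathcal S$, consider
$$h_S=\frac14\Big(\chi_S-\mathbf 1+\sum_{i\in S}(\mathbf 1-\chi_i)\Big)\in L.$$
This function is integer-valued, because $(-1)^r-1+2r\equiv0\pmod4$ for every integer $r\ge 0$. Also $Th_S-h_S=(T\chi_S-\chi_S)/4$. By (2),
$$(T\chi_S)(x)\in\chi_S(x)+4\mathbb Z.$$
So $|(T\chi_S)(x)|\ge1$, with equality only if $(T\chi_S)(x)=\chi_S(x)$.

Let $E=\sum_{j\in J}E_j$. By Parseval's identity,
$$\sum_{S\in\mathcal S}(T\chi_S)(x)^2=\sum_{S\in\mathcal S}\langle\chi_S,U\delta_x\rangle^2=N\|UE\delta_x\|^2\le N\|E\delta_x\|^2=|\mathcal S|.$$
It follows that $(T\chi_S)(x)=\chi_S(x)$ for every $S\in\mathcal S$. Equivalently, the vectors $\kappa_j=E_j\delta_x$ satisfy $U\kappa_j=\kappa_j$ for $j\in J$. They then also satisfy $T\kappa_j=\kappa_j$.

*Step 4: recovering the colour of $x$.* For $i,j\in J$,
$$\langle\kappa_i,G\kappa_j\rangle=\langle\kappa_i,GU\kappa_j\rangle=\langle T\kappa_i,F\kappa_j\rangle=\langle\kappa_i,F\kappa_j\rangle.$$
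Thus $f-g$ is orthogonal to each pointwise product $\kappa_i\kappa_j$ with $i,j\in J$.

We have $N\kappa_j(y)=K_j(d(x,y))$, where $K_j$ is the Krawtchouk polynomial. It has degree exactly $j$, and $K_{n-j}(r)=(-1)^rK_j(r)$ for $r=0,\dots,n$. So the $\kappa_j$ with $j\in J$ span the functions
$$y\mapsto\alpha(d(x,y))+(-1)^{d(x,y)}\beta(d(x,y)),$$
where $\alpha,\beta$ are polynomials of degree at most $k$. Their pairwise products span the functions of the same form with degrees at most $2k$.

The latter space contains $\kappa_j$ whenever $j\le2k$ or $j\ge n-2k$. Since $2k\ge n/2$, it contains every $\kappa_j$, and hence $\sum_{j=0}^n\kappa_j=\delta_x$. Therefore $f(x)=g(x)$. ∎

## 3. Chains and decoupling

In §§3–5, $f$ is random as in Theorem A, and $n$ is sufficiently large in terms of $\rho$. Set
$$a=\lceil\sqrt n\,\rceil,\qquad t=\Big\lceil\frac n{\log a}\Big\rceil+3,\qquad \ell=\lfloor n^{2/3}\rfloor,\qquad b=\sum_{i\le\ell}\binom ni,\qquad s=\frac{\sigma^{2t}N}{8nb}.$$
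Since $b\le(n+1)^\ell$, we have
$$t=(2+o(1))\frac n{\log n},\qquad b=2^{o(n/\log n)}. \tag{3}$$

A *type* is a sequence $\tau=(j_1,\dots,j_{t-1})$ of integers in $[a,2a-1]$ with $j_1=a$ and $j_{t-1}=a+1$. There are $a^{t-3}\ge N$ types, and the reverse of a type is never a type. A *$\tau$-chain* is a sequence $(y_1,\dots,y_t)$ of vertices with $d(y_h,y_{h+1})=j_h$ for all $h$.

**Lemma 3.** *One can choose, for each vertex $x$ and type $\tau$, a $\tau$-chain $\Gamma(x,\tau)$ starting at $x$ so that the following hold.*

1. *The vertices of $\Gamma(x,\tau)$ are distinct and lie within distance $\ell/3$ of $x$.*
2. *Let $x_1,\dots,x_R$ have pairwise distances greater than $\ell$, and let $\tau_1,\dots,\tau_R$ be distinct types. Then the chains $\Gamma_i=\Gamma(x_i,\tau_i)$ are disjoint. Moreover, $\Gamma_i$ is the only $\tau_i$-chain consisting of $t$ distinct vertices of $\bigcup_j\Gamma_j$.*

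*Proof.* Suppose $Q_r$ has an induced path $P$ with an endpoint $e$. Then
$$(P\times\{00\})\cup\{(e,01)\}\cup(P\times\{11\})$$
is an induced path in $Q_{r+2}$ with $2|P|+1$ vertices. Hence $Q_r$ has an induced path $v_1,\dots,v_t$ for $r=2\lceil\log t\rceil$.

Given $\tau$, choose $w_1,\dots,w_t\in\mathbb F_2^a$ with $d(w_h,w_{h+1})=j_h-a$. Put
$$y_h=(\underbrace{v_h,\dots,v_h}_{a\text{ copies}},w_h,0,\dots,0)\in V.$$
This uses $(r+1)a=O(\sqrt n\log n)\le\ell/3$ coordinates. Consecutive vertices are at distance $j_h$, and all other pairs are at distance at least $2a$. Let $\Gamma(x,\tau)$ be the translate of this chain that starts at $x$. Then part 1 holds.

In part 2, different chains $\Gamma_j$ are at distance greater than $\ell/3\ge2a$ from each other. Every step of a $\tau_i$-chain has length less than $2a$. So a $\tau_i$-chain in $\bigcup_j\Gamma_j$ stays in one $\Gamma_j$ and moves only between consecutive vertices of it. If its $t$ vertices are distinct, it is $\Gamma_j$ or the reverse of $\Gamma_j$. The reverse of $\tau_j$ is not a type, so the chain is $\Gamma_j$, and $j=i$. ∎

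For a type $\tau$, define
$$v_\tau=FA_{j_1}FA_{j_2}\cdots FA_{j_{t-1}}F\mathbf 1\in M_f.$$
For every $u\in\mathbb R^V$,
$$\langle u,v_\tau\rangle=\sum_{\tau\text{-chains }(y_1,\dots,y_t)}u(y_1)f(y_1)\cdots f(y_t). \tag{4}$$

**Lemma 4.** *Let $\xi_{ih}$, for $1\le i\le R$ and $1\le h\le r$, be independent Bernoulli$(\rho)$ variables. Let $P_1,\dots,P_R$ be real polynomials in all these variables, of the form*
$$P_i=c_i\prod_{h=1}^r\xi_{ih}+(\text{terms each involving fewer than }r\text{ distinct variables}),$$
*where $\|c_i\|_{\mathbb Z}>1/8$. Then*
$$\Pr\big(\|P_i\|_{\mathbb Z}\le2^{-r-3}\text{ for all }i\big)\le\exp(-\sigma^rR).$$

*Proof.* Call the event $\mathcal E$, and view it as depending on the $r$ independent columns $\xi_h=(\xi_{ih})_i$. Take two independent copies $\xi_h^0,\xi_h^1$ of each column. For $\omega\in\{0,1\}^r$, put $\xi^\omega=(\xi_1^{\omega_1},\dots,\xi_r^{\omega_r})$.

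By Cauchy–Schwarz, if an event has probability $\beta$, then with probability at least $\beta^2$ it holds both before and after one column is resampled. Applying this to each column in turn gives
$$\Pr(\mathcal E)^{2^r}\le\Pr(\mathcal E\text{ holds at every }\xi^\omega).$$

A monomial in fewer than $r$ distinct variables misses some column. It therefore cancels in the alternating sum
$$\sum_\omega(-1)^{|\omega|}P_i(\xi^\omega)=c_i\prod_{h=1}^r(\xi_{ih}^0-\xi_{ih}^1).$$
If $\mathcal E$ holds at every $\xi^\omega$, the left side is within $1/8$ of an integer. The product on the right lies in $\{0,\pm1\}$, so it must be $0$, for every $i$.

These $R$ products are independent, and each is nonzero with probability $(2\sigma)^r$. Hence
$$\Pr(\mathcal E)^{2^r}\le(1-(2\sigma)^r)^R\le\exp(-2^r\sigma^rR).\qquad∎$$

## 4. The exceptional set is small

**Proposition 5.** $\ \Pr(|X_f|>s)\le\exp\big(-\sigma^ts/(6b)\big)$.

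*Proof.* Suppose that $|X_f|>s$. We first find one element of $\Lambda_f$ that is far from the integers at many vertices.

For $c\in(\mathbb R/\mathbb Z)^{\mathcal S}$, put $u_c=\sum_Sc_S\chi_S$, using representatives $c_S\in[0,1)$. The numbers $\langle\chi_S,v\rangle$ with $v\in M_f$ are integers. So $H=\{c:u_c\in\Lambda_f\}$ is a closed subgroup of the torus, and every element of $\Lambda_f$ differs from some $u_c$, $c\in H$, by an integer-valued function.

Choose $c$ from the Haar probability measure on $H$. For $x\in X_f$, the map $c\mapsto e^{2\pi i u_c(x)}$ is a nontrivial character of $H$. Thus $\cos(2\pi u_c(x))$ has mean $0$. As it is always at least $-1$, it is at most $1/2$ with probability at least $1/3$. By averaging, there is $c\in H$ such that $\|u_c(x)\|_{\mathbb Z}\ge1/6$ for at least $s/3$ vertices $x$.

Round each $c_S$ down to a multiple of $\eta=2^{-t-3}N^{-t-1}$, and call the resulting function $u$. Then $\|u-u_c\|_\infty\le2^{-t-3}N^{-t}$. The sum (4) has at most $N^t$ terms, and $\langle u_c,v_\tau\rangle\in\mathbb Z$. Therefore:

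- (a) $\|u(x)\|_{\mathbb Z}>1/8$ for at least $s/3$ vertices $x$;
- (b) $\|\langle u,v_\tau\rangle\|_{\mathbb Z}\le2^{-t-3}$ for every type $\tau$.

The function $u$ lies in a set of size $\eta^{-|\mathcal S|}$ that does not depend on $f$. The binary entropy of $1/4$ is less than $0.82$, so $|\mathcal S|\le N^{0.82}$. This set therefore has size $\exp(O(n^2N^{0.82}))$.

Now fix any $u$ in this set that satisfies (a). We bound the probability of (b). Among the vertices in (a), choose a maximal family $x_1,\dots,x_R$ with pairwise distances greater than $\ell$. Then $s/(3b)\le R\le N$. Choose distinct types $\tau_1,\dots,\tau_R$, let $\Gamma_i=\Gamma(x_i,\tau_i)$, and condition on $f$ outside $\bigcup_i\Gamma_i$.

By (4) and Lemma 3, as a polynomial in the remaining values of $f$,
$$\langle u,v_{\tau_i}\rangle=u(x_i)\prod_{y\in\Gamma_i}f(y)+(\text{terms each involving fewer than }t\text{ distinct variables}).$$
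Lemma 4 with $r=t$ shows that (b) has probability at most $\exp(-\sigma^ts/(3b))$.

By (3), $\sigma^ts/b=N^{1-o(1)}$, which dominates $n^2N^{0.82}$. A union bound over $u$ finishes the proof. ∎

## 5. Small changes are detected

**Proposition 6.** *With probability at least $1-e^{-ns}$, there is no scenery $g\ne f$ with $g\sim f$ that differs from $f$ on at most $s$ vertices.*

*Proof.* Fix a nonzero $\varphi:V\to\{0,\pm1\}$ whose support $\Delta$ has size at most $s$. There are at most $(2N+1)^s\le e^{ns}$ such functions. So it suffices to prove
$$\Pr(f+\varphi\text{ is a scenery and }f+\varphi\sim f)\le e^{-2ns}. \tag{5}$$

*Step 1: pairs of vertices that detect $\varphi$.* Choose $S$ of maximum size with $\langle\varphi,\chi_S\rangle\ne0$. A nonzero multilinear polynomial of degree $r$ is nonzero on at least $2^{n-r}$ points of the cube. Hence
$$|S|\ge\log(N/s)\ge4t>\ell.$$

Let $z\in V$ be the indicator vector of $S$. For any $x,y\in V$,
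$$d(x+z,y)-d(x,y)=|S|-2\,|\{i\in S:x_i\ne y_i\}|.$$
So for fixed $x$, the value $\chi_S(y)$ depends only on the pair $(d(x,y),d(x+z,y))$. Since $\langle\varphi,\chi_S\rangle\neq 0$, for every $x$ there are $j,j'$ such that
$$\sum_{y:\ d(x,y)=j,\ d(x+z,y)=j'}\varphi(y)\ne0. \tag{6}$$

*Step 2: many separated pairs.* Take a maximal set $Y\subseteq V$ such that $Y+z=Y$ and the points of $Y$ are at distance greater than $\ell$ from each other and from $\Delta$. Since $|S|>\ell$, maximality implies that every vertex is within distance $\ell$ of $Y\cup\Delta\cup(\Delta+z)$. Thus $(|Y|+2s)b\ge N$, and so $|Y|\ge N/(2b)$.

Write $Y=\{x_i,x_i+z:1\le i\le R\}$, where $R=|Y|/2\ge N/(4b)$. For each $i$, choose $j_i,j_i'$ as in (6) for $x=x_i$, and let $c_i\ne0$ be the value of that sum. Choose $2R\le N$ distinct types $\tau_i,\tau_i'$, and put
$$\Gamma_i=\Gamma(x_i,\tau_i),\qquad\Gamma_i'=\Gamma(x_i+z,\tau_i'),\qquad\Omega=\bigcup_i(\Gamma_i\cup\Gamma_i').$$
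Every vertex of $\Omega$ is at distance greater than $2\ell/3\ge2a$ from $\Delta$.

*Step 3: the statistics.* Define
$$\Psi_i(f)=\langle A_{j_i}v_{\tau_i},\,FA_{j_i'}v_{\tau_i'}\rangle=\sum f(y)\prod_{h=1}^tf(y_h)f(y_h').$$
The sum runs over $\tau_i$-chains $(y_h)$, $\tau_i'$-chains $(y_h')$, and vertices $y$ with $d(y,y_1)=j_i$ and $d(y,y_1')=j_i'$. It defines $\Psi_i$ as a polynomial on $\mathbb R^V$.

The quantity $\Psi_i(f)$ has the form $\langle\mathbf 1,w(A,F)\mathbf 1\rangle$ for a fixed polynomial $w$. By (1), the event in (5) implies that
$$P_i:=\Psi_i(f+\varphi)-\Psi_i(f)=0\qquad\text{for all }i.$$

Condition on $f$ outside $\Omega$, and regard $P_i$ as a polynomial in the values of $f$ on $\Omega$. A tuple $(y,y_1,\dots,y_t,y_1',\dots,y_t')$ contributes nothing to $P_i$ unless one of its $2t+1$ entries lies in $\Delta$. So each contribution involves at most $2t$ distinct variables. It can involve $2t$ of them only if exactly one entry lies in $\Delta$ and the others are distinct vertices of $\Omega$.

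In that case, the entry in $\Delta$ must be $y$. Indeed, each entry of a chain is at distance less than $2a$ from another entry of that chain, whereas $\Delta$ is farther than $2a$ from $\Omega$. By Lemma 3, the two chains are then $\Gamma_i$ and $\Gamma_i'$. Summing over $y$ gives
$$P_i=c_i\prod_{v\in\Gamma_i\cup\Gamma_i'}f(v)+(\text{terms each involving fewer than }2t\text{ distinct variables}).$$

Apply Lemma 4 with $r=2t$ to the polynomials $P_i/(2c_i)$, whose leading coefficients are $1/2$. The probability that they all vanish is at most $\exp(-\sigma^{2t}N/(4b))=e^{-2ns}$. This proves (5). ∎

**Proof of Theorem A.** Suppose that $|X_f|\le s$ and that the conclusion of Proposition 6 holds. Let $g\sim f$. Since $s<N/2$, Proposition 2 gives a scenery $g'$ isomorphic to $g$ that differs from $f$ on at most $s$ vertices. As $g'\sim f$, we must have $g'=f$. So $f$ is reconstructible.

By Propositions 5 and 6, the failure probability is at most
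$$\exp\Big(-\frac{\sigma^ts}{6b}\Big)+e^{-ns}\le2\exp\Big(-\frac{\sigma^{3t}N}{48nb^2}\Big).$$
By (3),
$$\frac{\sigma^{3t}N}{48nb^2}=2^{\,n-(6\log(1/\sigma)+o(1))\,n/\log n}.$$
Since $C>6\log(1/\sigma)$, the theorem follows. ∎

## 6. Proof of Theorem B

Let $n\ge4$ and $z=(1,1,1,1,0,\dots,0)$. Let $\pi:V\to\overline V=V/\{0,z\}$ be the quotient map. Identifying antipodal vertices of $Q_4$ gives $K_{4,4}$. So $\pi$ is a covering map from $Q_n$ onto the Cartesian product $K_{4,4}\,\square\,Q_{n-4}$. It sends stationary simple random walk to stationary simple random walk.

Let $\theta$ be the automorphism of this product that exchanges two vertices on the same side of $K_{4,4}$ and acts trivially on $Q_{n-4}$. Then
$$h\circ\pi\ \sim\ h\circ\theta\circ\pi\qquad\text{for every }h:\overline V\to\{0,1\}.$$
We show that these two sceneries are non-isomorphic for almost all $h$.

On $\overline V\cong\mathbb F_2^3\times\mathbb F_2^{n-4}$, the map $\theta$ is polynomial of degree at most $3$. It is not affine, because it fixes exactly three quarters of the points. Since $\pi$ is linear and surjective, $\theta\pi$ is not affine either.

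Fix an automorphism $\psi$ of $Q_n$. It is affine, so some coordinate of $\theta\pi-\pi\psi$ is a nonzero polynomial function of degree at most $3$ over $\mathbb F_2$. Hence $\theta\pi(x)\ne\pi\psi(x)$ for at least $N/8$ vertices $x$.

Form the graph on $\overline V$ whose edges are the pairs $\{\theta\pi(x),\pi\psi(x)\}$ for these $x$. Since $\theta\pi$ is two-to-one, this graph has at least $N/16$ non-isolated vertices. It therefore contains a forest with at least $N/32$ edges. If $h\theta\pi=h\pi\psi$, then $h$ is constant on every edge of the forest. For uniformly random $h$, this has probability at most $2^{-N/32}$.

There are $2^nn!$ choices of $\psi$, and distinct functions $h$ give distinct sceneries $h\circ\pi$. So at least
$$\big(1-2^nn!\,2^{-N/32}\big)\,2^{N/2}=(1-o(1))\,2^{2^{n-1}}$$
sceneries are not reconstructible. ∎

## 7. Proof of Theorem C

If $p$ is admissible, [GG, Theorem 1.1] gives a scenery with no defects. If $pn\notin\mathbb Z$, every vertex of every scenery is a defect. In the remaining case, $p=m/n$ and the reduced denominator of $p$ is not a power of $2$. Equivalently, some odd prime power divides $n$ but not $m$.

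Assume this case. Let $f$ be a scenery with defect set $B$, and put
$$h=A(f-p\mathbf 1)=Af-m\mathbf 1.$$
Then $h$ is supported on $B$, and $|h|\le n$ everywhere.

**Part 1.** The argument is a quantitative form of the standard fact that perfect colourings are equidistributed on large subcubes. Let $c=\lfloor(n-1)/2\rfloor$. For $y\in\mathbb F_2^c$, put
$$e(y)=\sum_{z\in\mathbb F_2^{n-c}}\big(f(y,z)-p\big).$$
Since $p2^{n-c}\notin\mathbb Z$, the number $e(y)$ is a nonzero multiple of $1/n$. Also,
$$\sum_zh(y,z)=(n-c)\,e(y)+\sum_{y':\,d(y,y')=1}e(y').$$
Take absolute values, sum over $y$, and use the triangle inequality:
$$n|B|\ \ge\ \|h\|_1\ \ge\ (n-2c)\|e\|_1\ \ge\ \frac{(n-2c)2^c}{n}\ =\ \frac{2^{\lfloor n/2\rfloor}}n.$$
This proves part 1.

**Part 2.** Since $q$ is odd, $A_q=P(A)A$ for a polynomial $P$ of degree $q-1$. Suppose that some vertex $x$ has no defect within distance $q-1$. Then
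$$(A_qf)(x)-p\binom nq=(P(A)h)(x)=0.$$
Hence
$$p\binom nq=\frac mq\binom{n-1}{q-1}$$
is an integer.

Let $\lambda$ be the prime dividing $q$. Since $q\mid n$, Lucas's theorem gives $\binom{n-1}{q-1}\equiv1\pmod\lambda$. So $q\mid m$, a contradiction. Thus the balls of radius $q-1$ around the defects cover $V$, which proves part 2.

**The final assertion.** There are $O(X/\log X)$ prime powers up to $X$. So only $O(X\log\log X/\log X)=o(X)$ integers $3\le n\le X$ have a prime-power divisor exceeding $n/\log\log n$. For all other $n$, every $q$ in part 2 is at most $n/\log\log n$. Then $\sum_{i<q}\binom ni=2^{o(n)}$, uniformly in $p$. ∎
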